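# Infinitely divisible regenerative phenomena as products of two indecomposable ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factorization in Kingman's semigroup of standard $p$-functions is studied. We show that every non-exponential infinitely divisible $p$-function is, up to an exponential factor, a product of two indecomposable $p$-functions. Two may be replaced by any larger integer, and there are uncountably many such factorizations. It follows that the exponentials are the only $p$-functions without an indecomposable factor, which answers the question of Kendall and Davidson about the class $I_0$. The result is illustrated with infinite-server queues and reversible Markov chains.

## 1 Introduction

This paper is concerned with the ways in which a regenerative phenomenon can be split into independent parts. Such a phenomenon is an event that may or may not hold at each time $t\ge0$, and whose history starts afresh whenever it holds. Typical examples are a Markov chain being in its initial state and a queue being empty. The law of the phenomenon is determined by its $p$-function, the probability $p(t)$ that the event holds at time $t$.

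The joint occurrence of two independent phenomena is again regenerative, and the $p$-functions multiply. Some $p$-functions cannot be split in this way. Others, the infinitely divisible ones, can be split into arbitrarily many equal parts. The question treated here is which $p$-functions can be built from those of the first kind.

### 1.1 Literature Review and Related Work

The theory of $p$-functions is due to Kingman [7, 9]. Their arithmetic was developed by Kendall [6] and Davidson [2, 3] within the theory of Delphic semigroups, which is modelled on Khinchin's theorems for convolution. They showed that every standard $p$-function is a countable product of indecomposable factors and of one remainder that has no indecomposable factor. The possible remainders form the class $I_0$, and all of them are infinitely divisible. A general account of such theorems is given in [11].

The factorization theorem leaves the problem of identifying $I_0$. For convolution on the real line this is the difficult problem studied in [10]. For $p$-functions, the exponentials belong to $I_0$, and the question going back to Kendall and Davidson is whether anything else does. Davidson also investigated this question for renewal sequences.

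We know of no published answer in continuous time. There is a later literature on these semigroups in Chinese (Liang Zhishun, He Yuanjiang, Chen Zaifu) that we could not consult, and we cannot exclude that it contains Corollary 2.4 below. Our main theorem is stronger than that corollary: identifying $I_0$ gives only countable factorizations, whereas we obtain two factors.

Two ideas in the proof are classical. Lemma 4.3 is a continuous-time form of the identity by which Kaluza [4] proved that log-convex sequences are renewal sequences. Proposition 4.1 uses the representation of regenerative sets by subordinators, see [1].

### 1.2 Our Work

Each standard $p$-function has a canonical measure, which describes the lengths of the periods during which the event fails. We first show that the canonical measure of a product of two non-exponential factors charges every set of positive Lebesgue measure lying far enough out.

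We then start from the factorization $P=P^{1/2}P^{1/2}$ and modify both factors on short time windows, keeping the product fixed. Each modification cuts a hole into one of the two canonical measures. The difficulty is that a local change of a $p$-function affects its canonical measure at all later times, and that measure may decay very fast. We control this effect by a Volterra equation whose kernel remains almost nonnegative.

Section 2 contains the definitions and the main result. Examples follow in Section 3, and the proof is given in Section 4. A differentiation formula is proved in the appendix.

## 2 The semigroup of standard $p$-functions

### 2.1 Standard $p$-functions

A process $(Z_t)_{t>0}$ with values in $\{0,1\}$ is a regenerative phenomenon with $p$-function $p$ if
$$\mathbb P(Z_{t_1}=\dots=Z_{t_k}=1)=\prod_{i=1}^k p(t_i-t_{i-1}),\qquad 0=t_0<t_1<\dots<t_k .$$
We put $p(0)=1$ and call $p$ *standard* if $p(0+)=1$. The set $\mathcal P$ of standard $p$-functions is closed under pointwise multiplication. Its members are continuous, strictly positive, and satisfy $p(s+t)\ge p(s)p(t)$.

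We write $*$ for convolution on $[0,\infty)$ and $\delta$ for the unit mass at zero. A locally integrable function $f$ is identified with the measure $f\,dt$. The following is Kingman's representation theorem [7], with the Laplace transform inverted.

**Fact 2.1.** *A bounded continuous function $u$ on $[0,\infty)$ belongs to $\mathcal P$ if and only if*
$$u+u*m=1 \tag{2.1}$$
*for a nonnegative, nonincreasing, locally integrable function $m$.*

Writing $m(t)=\mu((t,\infty])$ defines the *canonical measure* $\mu$ of $u$. The function $u$ is an *exponential*, $u(t)=e^{-\beta t}$ with $\beta\geq0$, exactly when $\mu((0,\infty))=0$.

### 2.2 Factorization

A function $p\in\mathcal P$ is *indecomposable* if $p\not\equiv1$ and if $p=p_1p_2$ with $p_1,p_2\in\mathcal P$ forces $p_1\equiv1$ or $p_2\equiv1$. It is *infinitely divisible* if $p^{1/n}\in\mathcal P$ for all $n$. The class $I_0$ consists of the members of $\mathcal P$ that have no indecomposable factor.

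**Fact 2.2** (Kendall [6], Davidson [2]).

(a) *The infinitely divisible members of $\mathcal P$ are the functions*
$$P(t)=\exp\Big(-\beta t-\int_{(0,\infty)}\min(t,x)\,\pi(dx)\Big), \tag{2.2}$$
*where $\beta\ge0$ and $\pi$ is a measure with $\int\min(1,x)\,\pi(dx)<\infty$.*

(b) *Every member of $I_0$ is infinitely divisible.*

(c) *Every member of $\mathcal P$ is the product of a member of $I_0$ and at most countably many indecomposable functions.*

### 2.3 Assumptions

We consider a function $P\in\mathcal P$ with the following properties.

**(A1) Infinite divisibility.** *$P$ has the form (2.2).*

**(A2) Non-degeneracy.** *$\pi\neq0$.*

**(A3) No exponential factor.** *$\beta=0$.*

Assumption (A2) excludes only the exponentials, and (A3) can always be arranged by dividing by $e^{-\beta t}$. The measure $\pi$ may be infinite, singular or of unbounded support. By dominated convergence, (A3) implies
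$$t^{-1}\log P(t)\to0\qquad(t\to\infty). \tag{2.3}$$

### 2.4 The main result

**Theorem 2.3.** *Suppose that (A1)–(A3) hold, and let $n\ge2$ and $T<\infty$. Then there are uncountably many factorizations*
$$P=u_1u_2\cdots u_n$$
*in which each $u_i\in\mathcal P$ is indecomposable and agrees with $P^{1/n}$ on $[0,T]$.*

The case $n=1$ is impossible, because $P$ is a square.

**Corollary 2.4.** *We have $I_0=\{e^{-\beta t}:\beta\ge0\}$. Hence every standard $p$-function is an exponential times a product of at most countably many indecomposable functions.*

*Proof.* If $p_1p_2$ is an exponential, equality must hold in $p_i(s+t)\ge p_i(s)p_i(t)$ for $i=1,2$. So all factors of an exponential are exponentials, and none of these is indecomposable.

Conversely, a member of $I_0$ has the form (2.2) by Fact 2.2(b). If $\pi\ne0$, Theorem 2.3 provides an indecomposable factor, which is a contradiction. The last statement follows from Fact 2.2(c). ∎

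We do not decide whether finitely many indecomposable factors suffice for $p$-functions that are not infinitely divisible.

## 3 Application to Queues and Reversible Chains

Consider an $M/G/\infty$ queue with arrival rate $\rho>0$ and service time $S\in(0,\infty)$, started empty. It is empty at time $t$ with probability
$$P(t)=\exp\big(-\rho\,\mathbb E\min(t,S)\big).$$
Assumptions (A1)–(A3) hold. The idle periods of the queue therefore have the law of the joint occurrence of two independent indecomposable phenomena. This includes $P(t)=e^{-\min(t,1)}$, although $\pi$ is then a single atom.

Next let $i$ be a state of a standard reversible Markov chain on a countable set. By the spectral representation [5], the return probability $p_{ii}$ is completely monotone, hence log-convex, hence of the form (2.2). If $i$ is recurrent then $\beta=0$, and if in addition $i$ is not absorbing then $\pi\ne0$. So every such return probability is a product of two indecomposable $p$-functions. The simplest case is $(1+e^{-2t})/2$.

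The factors constructed below are not themselves return probabilities of countable chains. Their canonical measures have holes, which Kingman's characterization [8] does not allow.

## 4 Proof of Theorem 2.3

We begin with the property that will certify indecomposability. Lebesgue measure is denoted by $|\cdot|$.

**Proposition 4.1.** *Let $p_1,p_2\in\mathcal P$ be non-exponential, and let $\mu$ be the canonical measure of $p_1p_2$. There is $t_0<\infty$ such that $\mu(B)>0$ for every Borel set $B\subset(t_0,\infty)$ with $|B|>0$.*

*Proof.* We use the following standard facts, see [1, Chapters 1 and 2]. Let $q\in\mathcal P$ have canonical measure $\varrho$. Let $\mathcal R$ be the closed range of a subordinator with drift one, Lévy measure $\varrho|_{(0,\infty)}$ and killing rate $\varrho(\{\infty\})$.

1. The process $1_{\mathcal R}(t)$ is a regenerative phenomenon with $p$-function $q$.
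2. The set $\mathcal R$ is the support of $1_{\mathcal R}\,dt$. Its bounded complementary intervals, called gaps, are the jumps of the subordinator.
3. For $y>0$, the set starts afresh at $D(y)=\inf(\mathcal R\cap[y,\infty))$ when this is finite. The overshoot $D(y)-y$ has an atom $q(y)$ at zero, and on $(0,\infty)$ it has density
$$z\mapsto\int_{(z,\,y+z)}q(y+z-x)\,\varrho(dx). \tag{4.1}$$

Let $\mathcal R_1,\mathcal R_2$ be independent sets belonging to $p_1,p_2$, and let $\mathcal S$ be the support of $\xi=1_{\mathcal R_1\cap\mathcal R_2}\,dt$. By the first fact, $\xi$ has the same moment measures as the random measure belonging to $p_1p_2$. Both are bounded by Lebesgue measure, so they have the same law. Hence $0\in\mathcal S$ almost surely. Moreover, if $\mu(B)=0$, then almost surely no gap of $\mathcal S$ has its length in $B$. It suffices to produce such a gap with positive probability.

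Choose $x_i\in(0,\infty)$ in the support of the canonical measure of $p_i$, and put $\eta=\frac12\min(x_1,x_2,1)$. Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Define
$$S_0=1,\qquad S_k=\inf\big(\mathcal R_{i(k)}\cap[S_{k-1},\infty)\big),\qquad Y_k=S_k-S_{k-1},$$
and put $J_k=(x_{i(k)}-\eta,\,x_{i(k)})\subset(\eta,\infty)$. By (4.1), the overshoot of $\mathcal R_{i(k)}$ over any level $y\ge\eta$ has a strictly positive density on $J_k$. In particular the event
$$E=\{1\in\mathcal R_2,\ Y_1\in J_1\}$$
has positive probability.

On $E$ we have $1\notin\mathcal R_1$. The point $G=\sup(\mathcal S\cap[0,1])$ is therefore determined by $\mathcal R_1\cap[0,S_1]$ and $\mathcal R_2\cap[0,1]$. Condition on these two sets. For $k\geq2$, the set $\mathcal R_{i(k)}$ starts afresh at $S_{k-2}$, so that $Y_k$ is an overshoot over the level $Y_{k-1}$. Thus, for each $r\ge2$, the vector $(Y_2,\dots,Y_r)$ has a positive density on $J_2\times\dots\times J_r$. Given this vector, $Y_{r+1}=0$ has positive probability.

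Suppose that all of this happens. Then $\mathcal R_1\cap\mathcal R_2$ misses $[1,S_r)$, and both sets start afresh at $S_r$. So $S_r\in\mathcal S$ almost surely, and $(G,S_r)$ is a gap of length
$$(S_1-G)+Y_2+\dots+Y_r,\qquad 0<S_1-G<x_1+1 .$$
The intervals $J_2+\dots+J_r$ have length $(r-1)\eta$, and their right endpoints tend to infinity in bounded steps. Their union contains a half-line $(t_1,\infty)$. The claim follows with $t_0=t_1+x_1+1$. ∎

From now on we put
$$p=P^{1/n},\qquad \lambda=\pi/n,\qquad \Lambda(t)=\lambda((t,\infty)).$$
Then $p\in\mathcal P$, $p'=-\Lambda p$, and $p(t)<1$ for $t>0$. The function $p$ is convex, so $p''$ is a nonnegative measure on $(0,\infty)$. First derivatives are taken right-continuous.

A *window* is an interval $[L,L+1]$ with integer $L\ge3$. Let $\mathcal U$ be the class of functions $u:[0,\infty)\to(0,1]$ such that $u-p$ vanishes outside finitely many disjoint windows and is Lipschitz with a derivative of bounded variation.

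**Lemma 4.2.** *For $u\in\mathcal U$, equation (2.1) has a unique locally integrable solution $m_u$. It is locally of bounded variation on $(0,\infty)$. Put $\mu_u=-dm_u$ and $A_u=\delta+m_u$.*

(a) *If $\tilde u\in\mathcal U$ and $g=\tilde u-u$ vanishes on $[0,L]$, then $m_{\tilde u}=m_u$ on $(0,L)$, and*
$$\mu_{\tilde u}-\mu_u=A_u*A_u*g''\quad\text{on }(0,2L). \tag{4.2}$$

(b) *If $\mu_u\ge0$, then $u\in\mathcal P$.*

*Proof.* Differentiation shows that (2.1) is equivalent to
$$A_u*(\delta+u')=\delta . \tag{4.3}$$
A convolution inverse is unique, and for $u=p$ it exists by Fact 2.1. If it exists for $u$, then it exists for $\tilde u=u+g$, namely
$$A_{\tilde u}=A_u*\sum_{k\ge0}(-A_u*g')^{*k}.$$
The $k$-th term vanishes on $[0,kL)$, so the sum is locally finite. For $k\ge1$ the term is the convolution of $g'$ with a locally finite measure, and so it is locally of bounded variation. Keeping the terms $k=0,1$ gives (a).

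For (b), the function $m=m_u$ is nonincreasing, and we have to show $m\ge0$. Otherwise $m^+$ is integrable and $m^-$ is bounded below by a positive constant on a half-line. From (2.1) we get $u*m^-\le u+u*m^+$. Taking Laplace transforms and dividing by the transform of $u$ yields
$$\int_0^\infty e^{-\theta t}m^-(t)\,dt\le1+\int_0^\infty m^+(t)\,dt\qquad(\theta>0).$$
This fails as $\theta\downarrow0$. Fact 2.1 now gives $u\in\mathcal P$. ∎

**Lemma 4.3.** *Let $u\in\mathcal U$. To the right of all windows of $u$,*
$$\mu_u(dt)=p(t)\,\lambda(dt)+\Big(\int_{(0,t)}k_u(t,t-s)\,\mu_u(ds)\Big)dt, \tag{4.4}$$
*where $k_u(t,y)=-u'(y)-\Lambda(t)u(y)$. For $u=p$ this holds on $(0,\infty)$.*

*Proof.* Write $m=m_u$, $\mu=\mu_u$ and $\nu=-u'$. We differentiate (2.1) by means of Lemma 5.1 and obtain, for almost every $t$,
$$\nu(t)=m(t)u(t)+\int_{(0,t)}\big(u(t)-u(t-s)\big)\mu(ds). \tag{4.5}$$
By (4.3) we have $m=\nu+m*\nu$. To the right of the windows, $\nu=\Lambda p$, and hence $-d\nu=p\,d\lambda+\Lambda\nu\,dt$. A second application of Lemma 5.1 gives
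$$\mu(dt)=p(t)\lambda(dt)+\Big(\Lambda(t)\nu(t)-m(t)\nu(t)-\int_{(0,t)}\big(\nu(t)-\nu(t-s)\big)\mu(ds)\Big)dt .$$
Multiply (4.5) by $\Lambda(t)$ and substitute the result for $\Lambda(t)\nu(t)$. This is (4.4). ∎

If $y<t$ lies outside the windows of $u$, then
$$k_u(t,y)=p(y)\,\lambda((y,t])\ge0. \tag{4.6}$$
In particular, (4.4) shows that $\mu_p(dt)\ge p(t)\lambda(dt)$.

We now fix some constants. Let $h=1/N$ with $N\in\mathbb N$, and divide time into blocks $H_j=[jh,(j+1)h)$. By (A2) we can choose $N$ and $j_0\ge2$ such that $\lambda(H_{j_0})>0$. Then also $\mu_p(H_{j_0})>0$. Put
$$c=p(2h)\,\lambda(H_{j_0}),\qquad \kappa=\min(1,ch/4),\qquad K=1+\frac{\mu_p([h,j_0h))}{\mu_p(H_{j_0})}.$$
For an integer $L\ge3$ put
$$r_L=(L+1)N,\qquad \varepsilon_L=\frac{c\,2^{-L}\kappa^{r_L}}{K\,r_L}.$$
Fix an integer $L_0\ge\max(3,T,(j_0+2)h)$, and write $M_j(u)=\mu_u(H_j)$. We call $u\in\mathcal U$ *regular* if the following three conditions hold.

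**(R1)** Each window $[L,L+1]$ of $u$ has $L\ge L_0$, and $|u'+\Lambda u|\le\varepsilon_L$ on it.

**(R2)** $\mu_u\ge0$.

**(R3)** $M_j(u)\ge\kappa M_{j-1}(u)$ for all $j>j_0$.

The next lemma shows that (R2) and (R3) propagate once the windows have been passed.

**Lemma 4.4.** *Let $u\in\mathcal U$ satisfy (R1). Let $j>j_0$ be such that $jh\ge L+2$ for every window $[L,L+1]$ of $u$. Suppose that $\mu_u\ge0$ on $(0,jh)$ and that $M_i(u)\ge\kappa M_{i-1}(u)$ for $j_0<i<j$. Then*
$$\mu_u\ge\tfrac c2\,M_{j-1}(u)\,dt\quad\text{on }H_j,\qquad\text{and hence}\qquad M_j(u)\ge2\kappa M_{j-1}(u). \tag{4.7}$$

*Proof.* Write $M_i=M_i(u)$ and let $t\in H_j$. We first bound the part of the integral in (4.4) that comes from $s<jh$.

If $s\in H_{j-1}$, then $t-s<2h$, and the interval $(t-s,t]$ contains $H_{j_0}$. By (4.6), these values of $s$ contribute at least $cM_{j-1}$.

Negative contributions arise only when $y=t-s$ lies in a window $[L,L+1]$. Since $\Lambda(t)\le\Lambda(y)$, condition (R1) then gives
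$$k_u(t,y)\ge-u'(y)-\Lambda(y)u(y)\ge-\varepsilon_L .$$
The corresponding values of $s$ satisfy $s\ge1$ and lie in blocks $H_i$ with $j-r_L\le i\le j-1$. For such a block with $i\ge j_0$, the hypothesis gives $M_i\le\kappa^{-r_L}M_{j-1}$. For such a block with $i<j_0$, Lemma 4.2(a) gives
$$M_i\le KM_{j_0}\le K\kappa^{-r_L}M_{j-1},$$
where we used $j_0>j-r_L$. So this window contributes at least $-c\,2^{-L}M_{j-1}$. Summing over $L\ge3$, the integral over $s<jh$ is at least $\frac c2M_{j-1}$.

On $H_j$, equation (4.4) therefore reads
$$\mu_u=\sigma+\mathcal K\mu_u,\qquad \sigma\ge\tfrac c2M_{j-1}\,dt,$$
where $\mathcal K$ is the integral over $s\in[jh,t)$. Its kernel satisfies $0\le k_u(t,t-s)\le-p'(t-s)$. Thus $\mathcal K$ is a positive operator on the finite signed measures on $H_j$, with norm at most $1-p(h)<1$. It follows that $\mu_u=\sum_{i\ge0}\mathcal K^i\sigma\ge\sigma$. ∎

By induction on $j$, Lemma 4.4 shows that $p$ is regular. It also shows that a function satisfying (R1) is regular as soon as (R2) and (R3) hold before time $L+2$, where $[L,L+1]$ is its last window.

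The following estimate deals with the possibility that $p''$ is singular.

**Lemma 4.5.** *Let $v$ be regular, with all its windows contained in $[0,L-2]$. There is $C<\infty$ such that*
$$A_v*A_v*(1_{[L,L+1]}\,p'')\le C(\mu_v+dt)\quad\text{on }[L,L+2].$$

*Proof.* Write $A=A_v$, $m=m_v$ and $\nu=-v'$. Multiplication by $t$ is a derivation with respect to convolution. Applying it to $A*(\delta-\nu)=\delta$ gives
$$tm=A*A*(t\nu).$$
Near zero, $m$ and $\nu$ are monotone and integrable. Hence $tm(t)$ and $t\nu(t)$ tend to zero there, and the measures $t\mu_v$ and $tv''$ are locally finite on $[0,\infty)$. We differentiate and use $A*A*\nu=m+m*m$ to obtain
$$A*A*(tv'')=t\mu_v+m*m. \tag{4.8}$$

The measure $A*A=\delta+2m+m*m$ is nonnegative. It has a bounded density on $[1,L+2]$, because $m$ is nonincreasing and locally integrable. So the part of $tv''$ on $(0,L-1]$ contributes a bounded density to the left side of (4.8) on $[L,L+2]$. On $(L-1,\infty)$ we have $tv''=tp''\ge1_{[L,L+1]}\,p''$. Together with (4.8), this proves the claim. ∎

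We can now cut one hole.

**Proposition 4.6.** *Let $L\ge L_0$ be an integer, and let $u,v$ be regular with all their windows contained in $[0,L-2]$. There are regular functions $\tilde u,\tilde v$ that agree with $u,v$ outside $(L,L+1)$ and satisfy $\tilde u\tilde v=uv$. Moreover, there is a Borel set $B\subset[L,L+1]$ with $|B|>0$ and $\mu_{\tilde u}(B)=0$.*

*Proof.* On $[L-1,\infty)$ we have $u=v=p$. By (R3) all block masses from index $j_0$ onwards are positive. So (4.7) gives a constant $c_1>0$ with
$$\mu_u\ge c_1\,dt,\qquad \mu_v\ge c_1\,dt\qquad\text{on }[L,L+2). \tag{4.9}$$

Choose a Borel set of positive measure in $[L,L+\frac12)$ on which $\mu_u$ is absolutely continuous with a bounded density $f$. Let $B$ be a subset of it with small positive measure. All terms $o(1)$ below refer to $|B|\to0$, with $u$, $v$ and $L$ fixed.

Put $b=f1_B$. Let $\chi$ be a smooth function that equals $1$ on $[0,L+\frac12]$ and $0$ on $[L+1,\infty)$. Define
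$$g=-\chi\cdot(u*u*b),\qquad \tilde u=u+g,\qquad \tilde v=\frac{uv}{u+g}.$$
The function $g$ is supported in $[L,L+1]$, and
$$(u*u*b)''=b+(2u'+u'*u')*b .$$
The convolution of $b$ with any fixed locally integrable function tends to zero uniformly on $[0,L+2]$. Since $\chi=1$ on $B$, it follows that
$$\|g\|_\infty+\|g'\|_\infty+\|g''+b\|_\infty=o(1). \tag{4.10}$$
Consequently, for small $|B|$, both $\tilde u$ and $\tilde v$ belong to $\mathcal U$ and satisfy (R1). Their measures agree with $\mu_u$ and $\mu_v$ on $(0,L)$. As $L+2<2L$, formula (4.2) applies on $[L,L+2)$.

*The measure of $\tilde u$.* On $(0,L+\frac12)$ we have $g''=-(\delta+u')*(\delta+u')*b$. By (4.2) and (4.3),
$$\mu_{\tilde u}=\mu_u-b\,dt\quad\text{on }(0,L+\tfrac12).$$
So $\mu_{\tilde u}$ is nonnegative there, and $\mu_{\tilde u}(B)=0$. On $[L,L+2)$, (4.2) and (4.10) give
$$|\mu_{\tilde u}-\mu_u+b\,dt|\le o(1)\,dt. \tag{4.11}$$
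By (4.9), $\mu_{\tilde u}$ is also nonnegative on $[L+\frac12,L+2)$ when $|B|$ is small.

*The measure of $\tilde v$.* We have $\tilde v-v=-g+F(g,p)$ with $F(x,y)=x^2/(x+y)$. On the window, $p$ is bounded away from zero, and $p'$ and $g''$ are bounded. By the chain rule,
$$F(g,p)''=F_{xx}\,g'^2+2F_{xy}\,g'p'+F_{yy}\,p'^2+F_x\,g''+F_y\,p''.$$
Here $F_{xx}$ is bounded, and the other four partial derivatives are $O(|g|)$. Hence
$$|(\tilde v-v)''-b\,dt|\le o(1)\,1_{[L,L+1]}\,(dt+p'').$$
Formula (4.2) and Lemma 4.5 now yield
$$|\mu_{\tilde v}-\mu_v-b\,dt|\le o(1)\,(\mu_v+dt)\quad\text{on }[L,L+2). \tag{4.12}$$
By (4.9), $\mu_{\tilde v}$ is nonnegative on $[L,L+2)$ when $|B|$ is small.

*Regularity.* By (4.11) and (4.12), the masses of the finitely many blocks in $[L,L+2)$ change by $o(1)$. Before the modification they were positive and satisfied (4.7), which is (R3) with a factor two to spare. So $\tilde u$ and $\tilde v$ satisfy (R3) before time $L+2$ when $|B|$ is small. Lemma 4.4 extends (R2) and (R3) to all later blocks. ∎

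*Proof of Theorem 2.3.* Choose integers $L_1<L_2<\cdots$ with $L_1\ge L_0$ and $L_{k+1}-L_k\in\{3,4\}$. Start with $n$ copies of the regular function $p$, indexed modulo $n$. At step $k$, apply Proposition 4.6 with $L=L_k$. The factor with index $k$ plays the role of $u$, and the factor with index $k+1$ plays the role of $v$. After each step all factors are regular, so they lie in $\mathcal P$ by Lemma 4.2(b), and their product is $P$.

By Lemma 4.2(a), step $k$ changes neither a factor nor its function $m$ before time $L_k$. The factors therefore converge to continuous functions $u_1,\dots,u_n$ with values in $(0,1]$. Each of these satisfies (2.1) with a nonnegative nonincreasing $m$, and so belongs to $\mathcal P$ by Fact 2.1. Their product is $P$, and they agree with $p$ on $[0,T]$.

Each $u_i$ received a hole at every $n$-th step, and the holes are not affected by later steps. Thus the canonical measure of $u_i$ vanishes on sets of positive Lebesgue measure lying arbitrarily far out.

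Suppose that $u_i=w_1w_2$ with $w_1,w_2\in\mathcal P$. By Proposition 4.1, one of the two factors is an exponential $e^{-\alpha t}$. Then $P(t)\le u_i(t)\le e^{-\alpha t}$, and (2.3) forces $\alpha=0$. Since $u_i=p<1$ on $(0,L_0]$, we conclude that $u_i$ is indecomposable.

Finally, the intervals $(L_k,L_k+1)$ are exactly the unit intervals with integer endpoints on which some $u_i$ differs from $p$. Different sequences $(L_k)$ therefore give different factorizations, and there are uncountably many such sequences. ∎

## 5 Appendix

### 5.1 Differentiation of convolutions

The following formula allows $m$ to be unbounded at zero, as it is when $\pi$ is infinite.

**Lemma 5.1.** *Let $m$ and $w$ be locally integrable on $[0,\infty)$ and locally of bounded variation on $(0,\infty)$. Suppose that $m$ is nonincreasing near zero, and put $\mu=-dm$. Then $m*w$ is locally absolutely continuous on $(0,\infty)$, and for almost every $t$,*
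$$(m*w)'(t)=m(t)w(t)+\int_{(0,t)}\big(w(t)-w(t-s)\big)\mu(ds).$$

*Proof.* Extend $w$ by zero to the negative half-line, and fix $0<a<R$. On $(0,R)$,
$$m=m(R)+\int_{(0,R]}1_{[0,s)}\,\mu(ds),\qquad (1_{[0,s)}*w)'(t)=w(t)-w(t-s).$$
The integral $\int_a^R|w(t)-w(t-s)|\,dt$ is bounded in $s$, and it is $O(s)$ as $s\downarrow0$. Moreover $\int_{(0,R]}s\,|\mu|(ds)<\infty$. By Fubini's theorem, on $(a,R)$,
$$(m*w)'(t)=m(R)w(t)+\int_{(0,R]}\big(w(t)-w(t-s)\big)\mu(ds).$$
For almost every $t$, the range $s\ge t$ contributes $(m(t)-m(R))w(t)$. ∎
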